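\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sd}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\ta}{\widetilde a}
\newcommand{\tb}{\widetilde b}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf Local laws for correlated Gaussian matrices\\ without non-resonance conditions}
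\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Away from the origin, the optimal local law holds for every translation invariant Gaussian matrix with bounded spectral density. No lower bound or regularity is needed. Long range correlations with a power singularity are also covered. The averaged law extends to every centred Gaussian Hermitian matrix whose covariance has norm $O(1/N)$.
\end{abstract}
{\bf AMS Subject Classification:} 60B20, 15B52

\section{Introduction}

Local laws for matrices with dependent entries have so far required the randomness to be non-degenerate. Ajanki, Erd\H os and Kr\"uger \cite{AEK} treated translation invariant Gaussian matrices under a decay condition combined with a non-resonance condition. These conditions make the Fourier transformed matrix accessible to the theory of Wigner type matrices \cite{AEK2}, which needs a primitive variance profile and a bounded solution of the Dyson equation. Translation invariance and Gaussianity were later removed in \cite{AEK3,Che,EKS,AEKS,EHR}. These works bound the covariance from below, through flatness or a stronger condition, and their analysis of edges and cusps assumes a bounded solution. The slowest decay of correlations covered is $r^{-\alpha}$ with $\alpha>2$, see \cite{EHR,EL}. Optimal local laws without flatness are known for particular structures, such as Gram matrices \cite{Gram} and polynomials in Wigner matrices \cite{EKN}. In each case the stability of the Dyson equation is verified or assumed. For long range stationary fields the global law is known \cite{CHS,PP}. Finally, the intrinsic freeness theory of Bandeira, Boedihardjo and van Handel \cite{BBvH} uses only upper bounds on the covariance, but in the present normalization it locates the spectrum with a precision of about $N^{-1/4}$.

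Here we show that an upper bound on the covariance suffices all the way down to the scale $N^{-1}$. For $z$ away from the origin, both estimates of the local law of \cite{AEK} hold as soon as the spectral density of the correlations is bounded. The variance profile in Fourier space may be discontinuous, reducible or nearly reducible, and the solution of the Dyson equation may be unbounded. The factor $N^\varepsilon$ in the error becomes a power of $\log N$. Examples show that the origin has to be excluded, and that boundedness cannot be relaxed to any $L^p$ bound with $p<\infty$. The origin is recovered under a mild condition that covers both sets of hypotheses of \cite{AEK}. We also treat spectral densities with the singularity that corresponds to the decay $r^{-\alpha}$, for every $\alpha\in(0,2)$. The averaged law does not need translation invariance at all.

The obstacle is that different parts of a nearly reducible matrix can be in different regimes at the same energy, one in its bulk and another at an edge. We therefore never invert the stability operator. We first add to $z$ a matrix valued imaginary part, chosen self-consistently to lift every part above its own fluctuation scale. Adding it costs no more than a perturbation of polylogarithmic rank. We then follow the \emph{log-determinant} along the characteristics of a matrix Brownian motion. The drift of its error is quadratic in the error of the resolvent. That error is in turn a gradient of the log-determinant, so Cauchy's estimate closes the argument.

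Several ingredients come from earlier work. The use of the Fourier transform is taken from \cite{KP,AEK}. Characteristics were used for local laws in \cite{HL,vSW}, with matrix valued parameters in \cite{CEX,EHR}, and for the characteristic polynomial in \cite{BLZ}. That the Ward identity can replace a detailed stability analysis is a theme of \cite{EHR}. The formula for the deterministic log-determinant is known, see \cite{CKMYZ} and the references there. The invariant metric of the matrix upper half plane underlies \cite{HRS}. Lemma~\ref{lem:cross} is a variant of the bound on crossings in \cite{BBvH}.

We do not attempt to optimize the logarithms. Non-Gaussian entries and universality are not treated, and without translation invariance we obtain only the averaged law. In these respects \cite{EHR} remains stronger under its own hypotheses.

\section{Set-up and main results}

Let $\T=\mathbb Z/N\mathbb Z$ and $\Sd=N^{-1}\T\subset\mathbb R/\mathbb Z$, and write $|x|$, $|\phi|$ for the distance to $0$. For a matrix $R$ put $\avg R=N^{-1}\Tr R$. Its operator, Hilbert--Schmidt and trace norms are $\|R\|$, $\|R\|_2$ and $\|R\|_1$, the last two unnormalized.

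Let $H=(h_{ij})_{i,j\in\T}$ be a centred Gaussian matrix, real symmetric or complex Hermitian, with
\begin{equation}\label{cov}
\E\,h_{ij}\overline{h}_{kl}=\frac1N\,(a_{i-k,j-l}+b_{i-l,j-k}).
\end{equation}
Its \emph{spectral density} is
\[
\ta_{\phi\theta}=\sum_{x,y\in\T}\ee^{2\pi\ii(x\phi-y\theta)}a_{xy},\qquad\phi,\theta\in\Sd,
\]
and $\tb$ is defined likewise. As in \cite{AEK} we take $\ta_{\phi\theta}=\ta_{\theta\phi}\ge0$ and $|\tb_{\phi\theta}|^2\le\ta_{\phi\theta}\ta_{-\phi,-\theta}$. For $\theta\ne-\phi$ this is automatic, by \eqref{fourier} below. For $\theta=-\phi$ it only restricts how the covariance is split between $a$ and $b$. We use the following conditions.
\begin{itemize}
\item[({\bf B})] {\bf Boundedness:} $\ta_{\phi\theta}\le C_0$ for all $\phi,\theta$.
\item[({\bf R})] {\bf Half-filled rows:} for some $\xi>0$, every row of $\ta$ has at least $(\frac12+\xi)N$ entries that are at least $\xi$.
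\item[({\bf LR})] {\bf Long range:} for some $\alpha\in(0,2)$ and all $\phi,\theta$,
\[
C_0^{-1}\le\big(|\phi|+|\theta|+N^{-1}\big)^{2-\alpha}\,\ta_{\phi\theta}\le C_0 .
\]
\end{itemize}
Summable correlations satisfy (B). Under (LR) the sum $\sum a_{xy}$ is of order $N^{2-\alpha}$.

For $\im z>0$ let $G(z)=(H-z)^{-1}$. Let $(m_\phi(z))$ be the solution with positive imaginary parts of the quadratic vector equation
\begin{equation}\label{qve}
-\frac1{m_\phi}=z+\frac1N\sum_{\theta\in\Sd}\ta_{\phi\theta}m_\theta,
\qquad\text{and put}\qquad
q_x(z)=\frac1N\sum_{\phi\in\Sd}\ee^{-2\pi\ii x\phi}m_\phi(z).
\end{equation}

\begin{theorem}[Local law]\label{thm:main}
Let $\eta=\im z\ge N^{-1}$, and set
\[
\Theta_z=\begin{cases}
(1+|z|^{-2})\log N&\text{under (B)},\\
\log N&\text{under (B) and (R)},\\
(\log N)^2&\text{under (LR)}.
\end{cases}
\]
For $N\ge N_0$, with probability at least $1-\ee^{-(\log N)^2}$,
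\begin{align}
\max_{x,y\in\T}|G_{xy}(z)-q_{x-y}(z)|&\le\Theta_z^{40}\bigg(\sqrt{\frac{\im q_0(z)}{N\eta}}+\frac1{N\eta}\bigg),\label{entry}\\
|\avg{G(z)}-q_0(z)|&\le\frac{\Theta_z^{40}}{N\eta}.\label{aver}
\end{align}
The threshold $N_0$ depends only on the constants in the conditions.
\end{theorem}

In \cite[Theorem 2.2]{AEK} these bounds are proved with $N^\varepsilon$ in place of $\Theta_z^{40}$, assuming either (D1) and (R2), or (D2) and (R1). Here $\kappa$ is a positive integer, $\nu,\xi_1,\xi_2>0$, and
\[
\begin{array}{ll}
\text{(D1)}\ \ \sum_{x,y}(1+|x|+|y|)^\kappa|a_{xy}|\le1,\qquad&
\text{(R2)}\ \ \ta\ge\xi_2,\\[3pt]
\text{(D2)}\ \ |a_{xy}|\le\ee^{-\nu(|x|+|y|)},&
\text{(R1)}\ \ \sum_x\ee^{2\pi\ii x\phi}a_{x0}\ge\xi_1\ \text{ for all }\phi .
\end{array}
\]
The next statement shows that Theorem~\ref{thm:main} contains that result. It also removes an additive term $N^{-1/2}$ from the decay estimate in \cite{AEK}.

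\begin{proposition}[Decay of $q_x$]\label{prop:decay}
Let $N$ be large. Each of the pairs (D1), (R2) and (D2), (R1) implies (B) and (R). If (R) holds, or if $|z|\ge\delta$ for a fixed $\delta>0$, then
\[
|q_x(z)|\le C(1+|x|)^{-\kappa}\ \text{ under (D1)},\qquad
|q_x(z)|\le C\ee^{-c|x|}\ \text{ under (D2)}.
\]
\end{proposition}

Neither restriction in the first case of Theorem~\ref{thm:main} can be dropped.

\begin{proposition}[Sharpness]\label{prop:sharp}
In each of the following situations there are ensembles \eqref{cov}, points $z=z_N$ with $\eta\ge N^{-1}$, and a constant $c>0$, such that $N\eta\,|\avg{G(z)}-q_0(z)|\ge N^c$ with probability tending to one:
\begin{itemize}
\item[(i)] $\sum_{x,y}|a_{xy}|\le1$ and $z\to0$;
\item[(ii)] $N^{-2}\sum_{\phi,\theta}\ta_{\phi\theta}^{\,p}\le1$ for a prescribed $p\in[1,\infty)$, and $z\to1$.
\end{itemize}
\end{proposition}

Let $\rho$ be the probability measure with Stieltjes transform $q_0$.

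\begin{corollary}[Eigenvalue counting]\label{cor:count}
Assume (B) and $|E|\ge\delta$; or assume (B) and (R), or (LR), with $E\in\mathbb R$ arbitrary. For large $N$, with probability at least $1-\ee^{-(\log N)^2/2}$, the number of eigenvalues of $H$ in $(-\infty,E]$ differs from $N\rho((-\infty,E])$ by at most $(\log N)^{82}$.
\end{corollary}

We now drop translation invariance. Let $W$ be any centred Gaussian Hermitian $N\times N$ matrix such that
\begin{equation}\label{V}
\E\,|\Tr WR|^2\le\frac1N\|R\|_2^2\qquad\text{for all }R\in\C^{N\times N}.
\end{equation}
Equivalently, the covariance matrix of its $N^2$ entries has norm at most $1/N$. After rescaling, this includes all bounded variance profiles and all summable correlations.

\begin{theorem}[General Gaussian matrices]\label{thm:gen}
Let $H=A_0+W$, with $A_0$ deterministic and Hermitian and $W$ as in \eqref{V}. Put $\cS[R]=\E\,WRW$, and let $M$ solve $-M^{-1}=z-A_0+\cS[M]$ with $\im M>0$. Assume one of the following.
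\begin{itemize}
\item[(i)] $A_0=0$. In this case put $\Theta_z=(1+|z|^{-2})\log N$.
\item[(ii)] $\cS[R]\ge\xi\avg R$ for all $R\ge0$. In this case put $\Theta_z=\log N$.
\end{itemize}
Then for $N\ge N_0$, $\eta=\im z\ge N^{-1}$ and every deterministic $B$, with probability at least $1-\ee^{-(\log N)^2}$,
\[
\big|\big\langle B\big((H-z)^{-1}-M\big)\big\rangle\big|\le\frac{\Theta_z^{40}\,\|B\|}{N\eta}.
\]
\end{theorem}

Part (i) has no hypothesis besides \eqref{V}. Part (ii) is the flat case, with no bound assumed on $A_0$ or $M$.

\begin{convention}
We write $f\lesssim g$ for $f\le Cg$. The constants $c,C$ depend only on the constants in the hypotheses, and in Section~\ref{sec:core} they are absolute. The dimension $N$ is always large, and $L=\log N$.
\end{convention}

\subsection{Structure of the proof}

Section~\ref{sec:core} proves an averaged law for a matrix valued spectral parameter, in terms of a single deterministic quantity $\Lambda$. Section~\ref{sec:dyson} bounds $\Lambda$ and proves Proposition~\ref{prop:decay}. Section~\ref{sec:proofs} deduces the local laws; the entrywise estimate comes from a symmetry of the ensemble. The appendix contains two technical lemmas and the counterexamples.

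\section{Local law for matrix valued spectral parameters}\label{sec:core}

Let $\cH=\{Z\in\C^{N\times N}:\im Z>0\}$. For $T>0$ put $\|B\|_T=\|T^{-1/2}BT^{-1/2}\|$. This norm decreases when $T$ increases. If $H$ is Hermitian, $Z\in\cH$ and $T=\im Z$, then $G=(H-Z)^{-1}$ satisfies
\begin{equation}\label{ward}
\im G=GTG^*=G^*TG,\qquad\|T^{1/2}GT^{1/2}\|\le1,\qquad\|G\|_2^2\le\Tr(T^{-1}\im G).
\end{equation}
For the last bound, note that in an eigenbasis of $T$ the right side equals $\frac12\sum|G_{ij}|^2(T_{ii}/T_{jj}+T_{jj}/T_{ii})$.

Write $W=\sum_kg_kA_k$, with Hermitian $A_k$ and independent standard Gaussians $g_k$. We allow the Dyson equation to come from a slightly different matrix $W'=\sum_lg_lA'_l$. Assume that both $W$ and $W'$ satisfy \eqref{V}, and that
\begin{equation}\label{SC}
\cS[R]:=\E\,W'RW',\qquad\mathcal C[R]:=\E\,WRW-\cS[R],\qquad\|\mathcal C[R]\|_2\le\frac1N\|R\|_2 .
\end{equation}
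The map $\cS$ is completely positive, and $\Tr R\,\cS[R']=\Tr\cS[R]R'$. By \cite{HRS}, for $t\ge0$ and $Z\in\cH$ the equation
\[
-M^{-1}=Z+t\cS[M]
\]
has a unique solution $M_t(Z)\in\cH$. It is holomorphic in $Z$, and it lies in every unital $*$-algebra that contains $Z$ and is invariant under $\cS$. Put $M=M_1$ and
\[
V(Z)=\im M(Z),\qquad Y(Z)=\im Z+\cS[V(Z)].
\]
Then \eqref{ward} holds for $M$ with $T=Y$.

\begin{proposition}\label{prop:core}
Let $\mathcal A$ be a unital $*$-algebra of matrices that is invariant under $\cS$. Let $Z\in\mathcal A$ satisfy $\eta_-\le\im Z\le N\eta_-$ for some number $\eta_-\ge N^{-3}$. Suppose that $\Lambda\ge1$ and
\begin{equation}\label{Lambda}
\avg{Y^{-1}V}(Z+\ii\zeta)\le\Lambda\qquad\text{for all }\zeta\in\mathcal A\text{ with }0\le\zeta\le1 .
\end{equation}
Put $\Theta=\Lambda L$. Then for every deterministic $B$, with probability at least $1-\ee^{-L^3}$,
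\[
\big|\Tr B\big((W-Z)^{-1}-M(Z)\big)\big|\le\Theta^{36}\,\|B\|_{\im Z}.
\]
\end{proposition}

Throughout the proof we fix
\[
K=\Theta^{34},\qquad p=\Theta^{25}.
\]
By \eqref{ward} the left side is at most $2N\|B\|_{\im Z}$, so we may assume $K\le N$.

\subsection{Regularization}

Since $Y\ge\eta_-$, the continuous map $\zeta\mapsto\frac KNY(Z+\ii\zeta)^{-1}$ sends the compact convex set $\{\zeta\in\mathcal A:0\le\zeta\le K/(N\eta_-)\}$ to itself. Fix a Brouwer fixed point $\zeta$. For the rest of this section $M^\circ$, $V$ and $Y$ denote the values of $M$, $V$ and $Y$ at $Z+\ii\zeta$. From $\zeta=\frac KNY^{-1}$ and $\zeta\le Y$ we get $\zeta\le1$. Hence
\begin{equation}\label{cost}
\avg{Y^{-1}V}\le\Lambda,\qquad\Tr\zeta V\le K\Lambda .
\end{equation}
By \eqref{V}, $\|\cS[V]\|\le\avg V\le1/\eta_-$. Therefore $\eta_-\le Y\le N^7\eta_-$.

For $t\in[0,1]$ define the reference characteristic, its imaginary part, and the remaining time by
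\[
\omega_t^\circ=Z+\ii\zeta+(1-t)\cS[M^\circ],\qquad\eta_t=\im\omega_t^\circ,\qquad\tau_t=1-t+tN^{-7}.
\]
Then $M_t(\omega_t^\circ)=M^\circ$, and the matrix $\eta_t$ equals $t\eta_1+(1-t)Y$. It follows that
\begin{equation}\label{eta}
\eta_t\ge\tau_tY,\qquad\eta_t\ge\frac KNY^{-1},\qquad\eta_t\ge\sqrt{K\tau_t/N}.
\end{equation}
The third bound comes from averaging the first two. Note also that $\int_0^1\dd t/\tau_t\lesssim L$.

We need neighbourhoods of $\omega_t^\circ$ that the flow preserves. For $\omega^\circ\in\cH$ with $T=\im\omega^\circ$, put
\[
\Psi(\omega)=1-2\ii(\widehat\omega+\ii)^{-1},\qquad\widehat\omega=T^{-1/2}(\omega-\re\omega^\circ)T^{-1/2}.
\]
This Cayley transform maps $\cH$ biholomorphically onto the open unit ball of the operator norm, and it sends $\omega^\circ$ to $0$. Let $\cB(\omega^\circ,r)=\{\omega:\|\Psi(\omega)\|\le r\}$. For $r\le\frac12$ these balls have three properties.
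\begin{itemize}
\item[(H1)] A holomorphic map $F:\cH\to\cH$ sends $\cB(\omega^\circ,r)$ into $\cB(F(\omega^\circ),r)$. This is the Schwarz lemma.
\item[(H2)] On $\cB(\omega^\circ,r)$ we have $T/3\le\im\omega\le4T$, because $\im\widehat\omega=(1-\Psi)^{-1}(1-\Psi\Psi^*)(1-\Psi^*)^{-1}$.
\item[(H3)] If $\omega\in\cB(\omega^\circ,r)$, $r+\delta\le\frac12$ and $\|B\|_T\le\delta/2$, then $\omega+B\in\cB(\omega^\circ,r+\delta)$. This follows from the resolvent identity and $\|(\widehat\omega+\ii)^{-1}\|\le1$.
\end{itemize}
We abbreviate $\cB_t(r)=\cB(\omega_t^\circ,r)$.

\subsection{Test matrices}

Let $W_t=\sum_kb_k(t)A_k$ with independent standard Brownian motions $b_k$, so that $W_1$ has the law of $W$. For an operator $\Omega=(\Omega_{ij})$ on $\C^n\otimes\C^N$ and a unit vector $v\in\C^n$, write $\Omega[v]=\sum_{i,j}\overline v_iv_j\Omega_{ij}$. The next two lemmas are proved in the appendix.

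\begin{lemma}[Martingales]\label{lem:mart}
Let $R,P,Q$ be bounded adapted matrix processes, $g$ a deterministic function, and $\ell>0$. Let $\Omega$ be deterministic with $\|\Omega\|\le1$ and $n\le N^2$. Each of the quantities
\begin{align*}
&\sup_{s\le t}\Big|\int_0^s\Tr(R\,\dd W)\Big|,&&\text{if }\ \|R\|_2^2\le Ng,\\
&\sup_{s\le t}\ \sup_{|v|=1}\Big|\int_0^s\Tr(\Omega[v]P\,\dd W\,Q)\Big|,&&\text{if }\ \|P\|_2^2\|Q\|^2+\|P\|^2\|Q\|_2^2\le Ng,
\end{align*}
is at most $C(\ell\int_0^tg)^{1/2}$ with probability at least $1-4N^2\ee^{-\ell}$.
\end{lemma}

\begin{lemma}[Crossings]\label{lem:cross}
For every matrix $G$,
\[
\Big|\sum_k\Tr\big(GA_kG\,\cS[GA_kG]\big)\Big|\le N^{-2}\|G\|_2^4 .
\]
\end{lemma}

From now on let $\Omega_{ij}=N\cS[e_ie_j^*]$. Then $\Omega=N\sum_l\psi_l\psi_l^*$ with $\psi_l=\sum_ie_i\otimes A'_le_i$, so \eqref{V} says that $0\le\Omega\le1$. Moreover $\avg{\Omega[v]R}=\overline v^{\,*}\cS[R]\,\overline v$, and therefore
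\begin{equation}\label{numrad}
\|\cS[R]\|\le2\sup_{|v|=1}|\avg{\Omega[v]R}| .
\end{equation}
We show that the family $\{\Omega[v]\}$ has a small net, in seminorms adapted to $Y$ and $V$.

Take the $O(L)$ spectral projections $\Pi$ of $Y$ for the dyadic intervals $[w,2w)$. By \eqref{cost}, $\Tr(w^{-1}\Pi V\Pi)\le2N\Lambda$. Split each $\Pi$ into the spectral projections of $w^{-1}\Pi V\Pi$ for the intervals $[0,1]$, $(1,2]$, $(2,4],\dots$, and call the right endpoint $\mu$. We obtain $O(L^2)$ orthogonal projections $\Pi_a$ with sum $1$, and numbers $w_a,\mu_a$, such that
\begin{equation}\label{proj}
\Pi_aY\Pi_a\le2w_a\Pi_a,\quad\Pi_aY^{-1}\Pi_a\le w_a^{-1}\Pi_a,\quad\Pi_aV\Pi_a\le w_a\mu_a\Pi_a,\quad\mu_a\Tr\Pi_a\le4N\Lambda .
\end{equation}
Write $D_{ab}=\Pi_aD\Pi_b$.

\begin{lemma}[Net]\label{lem:net}
There is a set $\mathcal N\subset\{\Omega[v]\}$ with $|\mathcal N|\le\exp(C\Theta^{22})$ and the following property. For every unit vector $v$ there is $B_0\in\mathcal N$ such that $D=\Omega[v]-B_0$ satisfies
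\begin{equation}\label{net}
\frac{\mu_b}N\|D_{ab}\|_2^2\le\Theta^{-17}\qquad\text{whenever }\mu_b\le\mu_a .
\end{equation}
\end{lemma}

\begin{proof}
Fix $a,b$ with $\mu_b\le\mu_a$. Let $W^{\rm G}$ be a GUE matrix with entries of variance $1/N$; it satisfies \eqref{V}. Consider the Gaussian process
\[
v\longmapsto\sqrt{\mu_b}\,\re\Tr(\Omega[v]\Pi_bW^{\rm G}\Pi_a).
\]
Its increment between $v$ and $v'$ has variance at least $\frac{\mu_b}{2N}\|(\Omega[v]-\Omega[v'])_{ab}\|_2^2$. Apply Lemma~\ref{lem:mart} to the GUE Brownian motion, with $P=\sqrt{\mu_b}\,\Pi_b$ and $Q=\Pi_a$. By \eqref{proj} we may take $g=8\Lambda$, so the expected supremum of the process is at most $C\sqrt\Theta$.

Sudakov's inequality \cite{LT} states that a centred Gaussian process with expected supremum $m$ has an index set covered by $\exp(Cm^2/\varepsilon^2)$ balls of radius $\varepsilon$ in its $L^2$ metric. Hence the unit sphere splits into $\exp(C\Theta^{18})$ cells, within each of which \eqref{net} holds for this pair $a,b$. Take the common refinement over the $O(L^4)$ pairs, and choose one point in each cell.
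\end{proof}

\subsection{The determinant along characteristics}

For $\omega\in\cH$ put $G_t(\omega)=(W_t-\omega)^{-1}$. With $M=M_t(\omega)$, define
\[
u_t(\omega)=\Tr\log(W_t-\omega)-\Tr\log(-\omega-t\cS[M])-\frac t2\Tr M\cS[M].
\]
Both logarithms are principal ones, of matrices with spectrum in the lower half plane. The function $u_t$ is holomorphic, and $u_0=0$. When we differentiate in $\omega$, the terms containing the derivative of $M$ cancel by the Dyson equation. Thus
\begin{equation}\label{grad}
\partial_w\big|_{w=0}\,u_t(\omega+wB)=-\Tr B\big(G_t(\omega)-M_t(\omega)\big).
\end{equation}

Choose $0=t_0<\dots<t_J=1$ with $\int_{t_j}^{t_{j+1}}\dd t/\tau_t\le1/\Theta$ and $J\lesssim\Theta^2$. In particular $\tau_{t_j}\le2\tau_{t_{j+1}}$. Put
\[
r_j=\frac12-\frac j{2(J+1)},\qquad
\pi_j=\max_{i\le j}\ \sup_{\omega\in\cB_{t_i}(r_i)}\mathbb P\big(|u_{t_i}(\omega)|>\Theta^{14}\big).
\]

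\begin{lemma}[From the determinant to the resolvent]\label{lem:cauchy}
Let $i\le j\le J$, and let $\omega\in\cB_{t_i}(r_{i+1})$ and $B$ be deterministic. With probability at least $1-N\pi_j$,
\[
\big|\Tr B\big(G_{t_i}(\omega)-M_{t_i}(\omega)\big)\big|\lesssim\Theta^{16}\|B\|_{\eta_{t_i}}.
\]
\end{lemma}

\begin{proof}
Normalize $\|B\|_{\eta_{t_i}}=1$. Let $f(w)=u_{t_i}(\omega+wB)$ on the disc $|w|\le1/(4(J+1))$. By (H3), the argument stays in $\cB_{t_i}(r_i)$. By \eqref{grad}, (H2) and \eqref{ward}, $|f'|\le6N$ on the disc. With probability at least $1-N\pi_j$ we have $|f|\le\Theta^{14}$ at $N$ equally spaced points of the boundary circle. Then $|f|\le\Theta^{14}+6$ on the whole circle, and Cauchy's estimate gives $|f'(0)|\lesssim J\Theta^{14}$.
\end{proof}

\begin{lemma}[Induction step]\label{lem:step}
For $j<J$ we have $\pi_{j+1}\le\exp(C\Theta^{22})\,(\pi_j+\ee^{-p})$.
\end{lemma}

\begin{proof}
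Fix $t=t_{j+1}$ and $\omega\in\cB_t(r_{j+1})$. For $s\le t$ put
\[
M=M_t(\omega),\qquad\omega_s=\omega+(t-s)\cS[M],\qquad G=G_s(\omega_s),\qquad\Delta=G-M .
\]
Then $M_s(\omega_s)=M$, and $G=M$ at $s=0$. Applying (H1) to $\omega\mapsto\omega_s$ and to $\omega\mapsto M$, we get $\omega_s\in\cB_s(r_{j+1})$ and, by (H2), $\im M\le4V$. By (H2) and \eqref{ward},
\begin{equation}\label{ward2}
G\eta_sG^*\le3\im G,\qquad G^*\eta_sG\le3\im G,\qquad\|\eta_s^{1/2}G\eta_s^{1/2}\|\le3 .
\end{equation}
Put $X=\cS[\Delta]+\mathcal C[G]$, $\Gamma=\Tr\Delta\cS[\Delta]$ and $U=u_s(\omega_s)$. It\^o's formula gives
\begin{align}
\dd\Delta&=-G\,\dd W\,G+GXG\,\dd s,\label{itoG}\\
\dd\Gamma&=-2\Tr(G\cS[\Delta]G\,\dd W)+2\Tr(\cS[\Delta]GXG)\,\dd s+\sum_k\Tr\big(GA_kG\,\cS[GA_kG]\big)\dd s,\label{itoGamma}\\
\dd U&=\Tr(G\,\dd W)-\tfrac12\Gamma\,\dd s-\tfrac12\Tr(G\,\mathcal C[G])\,\dd s .\label{itoU}
\end{align}
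All three processes vanish at $s=0$.

\smallskip
\emph{Step 1: Stopping.} Define
\[
\lambda_s=\sqrt{\frac\Lambda{N\tau_s}},\qquad\chi_s=\sup_{|v|=1}|\avg{\Omega[v]\Delta}|,\qquad y_s=\avg{Y^{-1}\im G}.
\]
Initially $\chi_0=0$ and $y_0\le4\Lambda$. Let $\sigma$ be the first time at which $\chi_s\ge\lambda_s$ or $y_s\ge10\Lambda$, with $\sigma=t$ if there is no such time before $t$. For $s\le\sigma$, the bounds \eqref{ward}, \eqref{SC}, \eqref{eta}, \eqref{numrad} and \eqref{ward2} give
\begin{equation}\label{apriori}
\|G\|_2^2\lesssim\frac{N\Lambda}{\tau_s},\qquad\|G\|^2\lesssim\frac N{K\tau_s},\qquad\|\cS[\Delta]\|+\|X\|\lesssim\lambda_s .
\end{equation}
Let $\cM_s=-\int_0^{s\wedge\sigma}G\,\dd W\,G$. In what follows Lemma~\ref{lem:mart} is applied with $\ell=p$ and with integrands set to zero after $\sigma$. We discard its exceptional events, which are counted at the end.

Take $P=G/N$, $Q=G$ and $g\lesssim\Lambda/(NK\tau_s^2)$, on each interval $[0,t_i]$. This gives
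\begin{equation}\label{M1}
\sup_{|v|=1}|\avg{\Omega[v]\cM_s}|\lesssim\sqrt{p/K}\,\lambda_s\qquad(s\le t).
\end{equation}

\emph{Step 2: Positive observables.} Let $T$ be either $Y^{-1}$, or
\[
T=w_b^{-1}D_{ab}^*D_{ab},\qquad D=\Omega[v]-B_0,
\]
with arbitrary $a,b$, unit vector $v$ and $B_0\in\mathcal N$. We claim that, simultaneously for all these $T$ and all $s\le\sigma$,
\begin{equation}\label{positive}
\avg{T\im G}\le8\avg{TV}+\Theta^{-17}.
\end{equation}

In the second case $T=Y^{-1/2}\Omega'[v\otimes v]Y^{-1/2}$, where $\Omega'$ acts on $\C^{N^2}\otimes\C^N$ and has the blocks
\[
\Omega'_{(i,k),(i',k')}=w_b^{-1}\,Y^{1/2}\Pi_b(\Omega_{ii'}-\delta_{ii'}B_0)\,\Pi_a\,(\Omega_{kk'}-\delta_{kk'}B_0)\Pi_bY^{1/2}.
\]
This operator does not depend on $v$. It is $w_b^{-1}$ times a product of contractions and of the two outer factors $Y^{1/2}\Pi_b$ and $\Pi_bY^{1/2}$, so $\|\Omega'\|\le2$ by \eqref{proj}. The first case has the same form, with $\Omega'=1$.

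By \eqref{eta} and \eqref{ward2},
\[
\|Y^{-1/2}G\|^2\lesssim\frac NK\|\eta_s^{-1}\|,\qquad\|Y^{-1/2}G\|_2^2\lesssim N\Lambda\|\eta_s^{-1}\|,
\]
and the same bounds hold for $GY^{-1/2}$. Apply Lemma~\ref{lem:mart} to each $\Omega'/2$, with $P=Y^{-1/2}G/N$, $Q=GY^{-1/2}$ and $g\lesssim\Lambda/(K^2\tau_s)$. It yields $|\avg{T\cM_s}|\lesssim\sqrt{p\Theta}/K=\Theta^{-21}$.

For the drift in \eqref{itoG}, Cauchy--Schwarz and \eqref{ward2} give
\[
|\avg{TGXG}|\le3\|X\|_{\eta_s}\avg{T\im G},\qquad\int_0^\sigma\|X\|_{\eta_s}\,\dd s\lesssim L\sqrt{\Lambda/K}=o(1).
\]
Gronwall's inequality and $\im M\le4V$ prove \eqref{positive}. In particular $y_s\le9\Lambda$.

\smallskip
\emph{Step 3: The remainder of the net.} Let $D=\Omega[v]-B_0$ satisfy \eqref{net}, and suppose $\mu_b\le\mu_a$. Put $T_0=D_{ab}^*D_{ab}$ and $T=w_b^{-1}T_0$. By \eqref{proj} and \eqref{net}, $\avg{TV}\le\Theta^{-17}$. Since $\|D\|\le1$, also $T_0Y^{-1}T_0\le T$. Using Cauchy--Schwarz, then $Y\le\eta_s/\tau_s$ and \eqref{ward2}, and finally \eqref{positive}, we obtain
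\begin{align*}
\|D_{ab}G\|_2^2=\Tr(T_0GG^*)&\le\|Y^{-1/2}T_0GY^{1/2}\|_2\,\|Y^{-1/2}G^*Y^{1/2}\|_2\\
&\le\frac{3N}{\tau_s}\sqrt{\avg{T\im G}\,y_s}\ \lesssim\ \frac N{\tau_s}\Lambda^{1/2}\Theta^{-17/2}.
\end{align*}
The same argument bounds $\|D_{ab}G^*\|_2^2=\|GD_{ba}\|_2^2$. So for every pair $a,b$, at least one of $\|D_{ab}G\|_2^2$ and $\|GD_{ab}\|_2^2$ obeys this estimate. Summing over the $O(L^4)$ pairs and using \eqref{apriori},
\begin{equation}\label{remainder}
\frac1N\|GDG\|_1\lesssim\frac{L^4\Lambda^{3/4}\Theta^{-17/4}}{\tau_s}\le\frac{\Theta^{-1/4}}{\tau_s}\qquad(s\le\sigma).
\end{equation}

\emph{Step 4: The stopping time equals $t$.} Apply Lemma~\ref{lem:cauchy} at the deterministic points $\omega_{t_i}$, $i\le j$, to all $B_0\in\mathcal N$, and discard the exceptional events. By \eqref{eta},
\[
|\avg{B_0\Delta_{t_i}}|\lesssim\Theta^{16}(KN\tau_{t_i})^{-1/2}\le\lambda_{t_i}/\Theta .
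\]
Let $s\in[t_i,t_{i+1}]$ with $s\le\sigma$. Let $B=\Omega[v]$, let $B_0$ be its net point, and put $D=B-B_0$. By \eqref{itoG},
\[
\avg{B\Delta_s}=\avg{B_0\Delta_{t_i}}+\avg{B\cM_s}-\avg{B_0\cM_{t_i}}+\int_0^{t_i}\avg{DGXG}\,\dd s'+\int_{t_i}^s\avg{BGXG}\,\dd s'.
\]
The first term on the right is $o(\lambda_s)$ by the previous display, and so are the next two by \eqref{M1}. By \eqref{remainder}, the fourth is at most
\[
C\Theta^{-1/4}\int_0^{t_i}\frac{\lambda_{s'}}{\tau_{s'}}\,\dd s'\lesssim\Theta^{-1/4}\lambda_s .
\]
By \eqref{apriori} and the choice of the times $t_i$, the last is at most $C\lambda_s\Lambda/\Theta=C\lambda_s/L$. Hence $\chi_s\le\lambda_s/2$ and $y_s\le9\Lambda$ on $[0,\sigma]$. By continuity, $\sigma=t$.

\smallskip
\emph{Step 5: The determinant.} By \eqref{apriori} and Lemma~\ref{lem:cross}, the drift in \eqref{itoGamma} is $O(\Lambda^2/\tau_s^2)$. For its martingale part, Lemma~\ref{lem:mart} applies on each $[0,t_i]$ with $g\lesssim\Lambda^2/(K\tau_s^3)$. Since $p\le K$, we get
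\[
|\Gamma_s|\lesssim\Lambda^2/\tau_s\qquad(s\le t).
\]
In \eqref{itoU}, the last drift term is $O(\Lambda/\tau_s)$, and Lemma~\ref{lem:mart} applies with $g\lesssim\Lambda/\tau_s$. Thus
\[
|u_t(\omega)|\lesssim\sqrt{p\Theta}+\Lambda^2L\lesssim\Theta^{13},
\]
which is less than $\Theta^{14}$ for large $N$.

We have used Lemmas~\ref{lem:mart} and~\ref{lem:cauchy} at most $\exp(C\Theta^{22})$ times in total. This gives the stated bound on $\pi_{j+1}$.
\end{proof}

\subsection{Removing the regularization}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Since $\pi_0=0$ and $J\lesssim\Theta^2$, Lemma~\ref{lem:step} gives $\pi_J\le\exp(C\Theta^{24}-\Theta^{25})$. Apply Lemma~\ref{lem:cauchy} at $\omega_1^\circ=Z+\ii\zeta$, to the matrices $B$ and $\zeta$. Together with \eqref{cost}, it shows that with probability at least $1-\ee^{-L^3}$,
\begin{equation}\label{atreg}
|\Tr B(G_1-M)(Z+\ii\zeta)|\lesssim\Theta^{16}\|B\|_{\im Z},\qquad\Tr\zeta\im G_1(Z+\ii\zeta)\le2K\Lambda .
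\end{equation}

Let $F$ be $G_1$ or $M$, and put $f(s)=\Tr\zeta\im F(Z+\ii s\zeta)$ for $s>0$. The function $w\mapsto\Tr\zeta F(Z+w\zeta)$ maps the upper half plane to itself. By its Nevanlinna representation, $sf(s)$ is nondecreasing. Also $f\le N/\eta_-\le N^4$. Hence
\[
\int_0^1f(s)\,\dd s\le1+4Lf(1)\lesssim LK\Lambda=\Theta^{35}.
\]

By the computation leading to \eqref{grad}, $F$ is the gradient of a holomorphic function. Its derivative is therefore symmetric: $\Tr B\,DF[\zeta]=\Tr\zeta\,DF[B]$. The function $w\mapsto\Tr\zeta F(Z+\ii s\zeta+wB)$ has positive imaginary part on the disc $|w|<1/\|B\|_{\im Z}$. The Schwarz--Pick lemma then gives
\[
\Big|\frac{\dd}{\dd s}\Tr BF(Z+\ii s\zeta)\Big|=|\Tr\zeta\,DF[B]|\le2\|B\|_{\im Z}\,f(s).
\]
So $\Tr BF$ changes by at most $C\Theta^{35}\|B\|_{\im Z}$ between $Z+\ii\zeta$ and $Z$, for both choices of $F$. With \eqref{atreg} this completes the proof.
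\end{proof}

\section{Properties of the Dyson equation}\label{sec:dyson}

The first lemma is the reason why no lower bound on the covariance is needed. It extends the $L^2$ bound for quadratic vector equations used in \cite{AEK} to a weighted norm on matrices.

\begin{lemma}[Universal bound]\label{lem:univ}
At every point $z+\ii\zeta$, with $z$ a scalar, $\im z>0$ and $\zeta\ge0$, we have $\avg{Y^{-1}V}\le9/|z|^2$.
\end{lemma}

\begin{proof}
Put $\|R\|_*=\|Y^{-1/2}RV^{1/2}\|_2$. Then $|z|^2\Tr Y^{-1}V=\|z\|_*^2$, and $-z=M^{-1}+\ii\zeta+\cS[M]$. It suffices to show that each of these three terms has norm at most $\sqrt N$.

Since $V=MYM^*$, we have $\|M^{-1}\|_*^2=N$. Since $0\le\zeta\le Y$, we have $\zeta Y^{-1}\zeta\le Y$, and so $\|\zeta\|_*^2\le\Tr VY\le N$ by \eqref{ward}. Finally, complete positivity and $\cS[V]\le Y$ show that
\[
\begin{pmatrix}V&M\\M^*&Y^{-1}\end{pmatrix}\ge0\qquad\text{implies}\qquad
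\begin{pmatrix}Y&\cS[M]\\\cS[M]^*&\cS[Y^{-1}]\end{pmatrix}\ge0 .
\]
Taking a Schur complement, $\cS[M]^*Y^{-1}\cS[M]\le\cS[Y^{-1}]$. Hence
\[
\|\cS[M]\|_*^2\le\Tr V\cS[Y^{-1}]=\Tr\cS[V]Y^{-1}\le N .\qedhere
\]
\end{proof}

For diagonal matrices $Y^{-1}V=|M|^2$. In particular, the solution of \eqref{qve} satisfies $N^{-1}\sum|m_\phi|^2\le9/|z|^2$. Near the origin we use (R) instead.

\begin{lemma}[Bound near the origin]\label{lem:origin}
Assume (B) and (R). Let $m$ solve \eqref{qve} with $z$ replaced by numbers $z_\phi$ in the upper half plane, where $|z_\phi|\le C_1$. Then $N^{-1}\sum|m_\phi|^2\le C$, with $C$ depending only on $C_0$, $C_1$ and $\xi$.
\end{lemma}

\begin{proof}
Let $F_{\phi\theta}=|m_\phi|\,\ta_{\phi\theta}\,|m_\theta|/N$ and $f_\phi=\im m_\phi/|m_\phi|$. The imaginary part of the equation gives $Ff\le f$. By the Schur test, $\|F\|\le1$.

For a small $\mu>0$ let $I=\{\phi:|m_\phi|<\mu\}$. For $\phi\in I$, the equation gives
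\[
1\le C_1\mu+C_0\mu^2+\sum_{\theta\notin I}F_{\phi\theta}.
\]
Summing over $I$ and using $\|F\|\le1$, we find $(1-C_1\mu-C_0\mu^2)|I|\le\sqrt{|I|(N-|I|)}$. Fix $\mu$ so small that this forces $|I|\le(1+\xi)N/2$.

By (R), each row of $\ta$ then has at least $\xi N/2$ entries of size at least $\xi$ in columns outside $I$. Hence $\sum_\theta F_{\phi\theta}\ge\frac12\xi^2\mu|m_\phi|$. The squares of these row sums add up to at most $N$, because $\|F\|\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Represent $\T$ by the integers in $(-N/2,N/2]$. Both (D1) and (D2) imply (B), and (R2) implies (R).

Assume (D2) and (R1); we argue as in \cite[Section 4]{AEK}. The rows of $\ta$ extend to trigonometric polynomials in $\theta$. These are uniformly bounded in a fixed complex strip and have mean at least $\xi_1$. By Montel's theorem, any sequence of rows has a subsequence converging uniformly on the circle to a nonzero analytic function. The limit is bounded away from zero outside finitely many arcs of total length less than $1/4$. So no sequence of rows with $N\to\infty$ can violate (R) with $\xi\to0$, which proves (R).

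We turn to the decay. By Lemmas~\ref{lem:univ} and~\ref{lem:origin}, $N^{-1}\sum|m_\phi|^2\lesssim1$, and so $|q_y|\lesssim1$. By \eqref{qve}, the function
\[
g(\phi)=z+\sum_{x,y}\ee^{2\pi\ii x\phi}a_{xy}q_y
\]
equals $-1/m_\phi$ on $\Sd$, and $|g'|\lesssim1$ on the circle. Suppose that $\varepsilon=\min|g|+N^{-1}\le1$. Then $|m_\phi|\gtrsim1/\varepsilon$ for at least $N\varepsilon/2$ frequencies, so $N^{-1}\sum|m_\phi|^2\gtrsim1/\varepsilon$. Therefore $|g|\gtrsim1$ on the whole circle.

Under (D1), the first $\kappa$ derivatives of $g$, and hence those of $1/g$, are bounded. Summation by parts gives $|\ee^{2\pi\ii x/N}-1|^\kappa|q_x|\lesssim N^{-\kappa}$, which is the claim. Under (D2), $1/g$ is bounded and analytic in a fixed strip, so its Fourier coefficients decay exponentially. The number $-q_x$ is the sum of those coefficients whose index is congruent to $x$ modulo $N$.
\end{proof}

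\section{Proofs of the local laws}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Apply Proposition~\ref{prop:core} with $W'=W$, $Z=z-A_0$ and $\mathcal A=\C^{N\times N}$. In case (i), Lemma~\ref{lem:univ} gives \eqref{Lambda} with $\Lambda=1+9|z|^{-2}$. In case (ii) we have $Y\ge\xi\avg V$, so $\Lambda=1+\xi^{-1}$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conjugate $H$ by the unitary matrix $(N^{-1/2}\ee^{2\pi\ii\phi x})_{\phi,x}$. Call the result $\widehat H$, and its resolvent $\widehat G$. From \eqref{cov},
\begin{equation}\label{fourier}
\E\,\widehat h_{\phi\theta}\overline{\widehat h_{\phi'\theta'}}=\frac1N\big(\ta_{\phi\theta}\,\delta_{\phi\phi'}\delta_{\theta\theta'}+\tb_{\phi\theta}\,\delta_{\phi,-\theta'}\delta_{\theta,-\phi'}\big).
\end{equation}

\emph{Step 1: Rescaling.} Put $d_\phi=\sqrt{2C_0}$ under (B), and $d_\phi=\sqrt{2C_0}\,(|\phi|+N^{-1})^{\alpha/2-1}$ under (LR). In both cases $d$ is even, $\max d\le N\min d$, and $\ta_{\phi\theta},|\tb_{\phi\theta}|\le\frac12d_\phi d_\theta$. With $D=\diag(d)$, let
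\[
W=D^{-1/2}\widehat HD^{-1/2},\qquad Z=zD^{-1},\qquad s_{\phi\theta}=\frac{\ta_{\phi\theta}}{Nd_\phi d_\theta}.
\]
Each row of the covariance matrix of $W$ has absolute sum at most $1/N$, so $W$ satisfies \eqref{V}. Let $W'$ be the Hermitian Gaussian matrix with independent entries of variance $s_{\phi\theta}$, circularly symmetric off the diagonal. It satisfies \eqref{V} as well. By \eqref{fourier},
\[
\cS[R]=\diag\Big(\sum_\theta s_{\phi\theta}R_{\theta\theta}\Big),\qquad
\mathcal C[R]_{\phi\theta}=\frac{\tb_{\phi,-\theta}}{Nd_\phi d_\theta}\,R_{-\theta,-\phi}.
\]
Thus \eqref{SC} holds. Moreover $M(Z)=\diag(d_\phi m_\phi)$ and $(W-Z)^{-1}=D^{1/2}\widehat GD^{1/2}$.

\emph{Step 2: The averaged law.} Let $\mathcal A$ be the algebra of diagonal matrices. We check \eqref{Lambda} in the three cases.

Under (B), Lemma~\ref{lem:univ} gives $\Lambda\lesssim1+|z|^{-2}$. If (R) also holds, we use Lemma~\ref{lem:origin} for $|z|\le1$ and obtain $\Lambda\lesssim1$.

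Under (LR), split $\Sd$ into the $O(L)$ shells $I_k=\{2^k\le N|\phi|+1<2^{k+1}\}$. On $I_k\times I_k$ we have $s_{\phi\theta}\gtrsim1/N$. So $Y_{\phi\phi}\gtrsim N^{-1}\sum_{\theta\in I_k}V_{\theta\theta}$ for $\phi\in I_k$. Each shell therefore contributes $O(1)$ to $\avg{Y^{-1}V}$, and $\Lambda\lesssim L$.

In all cases $\Lambda L\lesssim\Theta_z$. Apply Proposition~\ref{prop:core} to $B=D^{-1}\diag(\ee^{-2\pi\ii x\phi})$, for which $\|B\|_{\im Z}=1/\eta$. With probability at least $1-N\ee^{-L^3}$,
\begin{equation}\label{diagpart}
\max_{x\in\T}\Big|\frac1N\sum_\phi\ee^{-2\pi\ii x\phi}\,\widehat G_{\phi\phi}-q_x\Big|\le\frac{\Theta_z^{37}}{N\eta}.
\end{equation}
The case $x=0$ gives \eqref{aver}.

\emph{Step 3: Individual entries.} We have $G_{xy}=N^{-1}\sum_{\phi,\theta}\ee^{-2\pi\ii(\phi x-\theta y)}\widehat G_{\phi\theta}$. The terms with $\phi=\theta$ are controlled by \eqref{diagpart}. Let $\Xi$ denote the sum of the other terms.

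Choose phases $u_\phi$ with $u_{-\phi}=\overline u_\phi$, independently for different classes $\{\pm\phi\}$ and independently of $H$. Take $u_\phi$ uniform on $\{(\pm1\pm\ii)/\sqrt2\}$ if $\phi\ne-\phi$, and uniform on $\{\pm1\}$ otherwise. By \eqref{fourier}, conjugation by $\diag(u)$ preserves the law of $\widehat H$. So $(\Xi,\|G\|_2)$ has the same law as $(\Xi',\|G\|_2)$, where
\[
\Xi'=\frac1N\sum_{\phi\ne\theta}u_\phi\overline u_\theta\,\ee^{-2\pi\ii(\phi x-\theta y)}\,\widehat G_{\phi\theta}.
\]
Condition on $H$. Each product $u_\phi\overline u_\theta$ with $\phi\neq\theta$ is a product of independent centred factors, one for each class it involves. Two terms are therefore orthogonal unless they involve the same classes. This gives $\E_u|\Xi'|^2\le8\|G\|_2^2/N^2$.

The variable $\Xi'$ is a polynomial of degree at most two in independent signs. By Bonami's inequality \cite{LT}, its $L^r$ norm is at most $Cr$ times its $L^2$ norm, for $r\ge2$. Taking $r=L^3$, we get $|\Xi|\lesssim L^3\|G\|_2/N$ with probability at least $1-\ee^{-L^3}$. Finally, by \eqref{ward} and \eqref{diagpart},
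\[
\frac{\|G\|_2^2}{N^2}=\frac{\im\avg G}{N\eta}\le\frac{\im q_0}{N\eta}+\frac{\Theta_z^{37}}{(N\eta)^2}.
\]
A union bound over $x,y$ proves \eqref{entry}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
For real $x$,
\[
\Big|\mathbf 1(x\le0)-\frac12+\frac1\pi\arctan x+\frac1\pi\frac x{1+x^2}\Big|\lesssim\frac1{1+x^2}.
\]
Put $x=N(\lambda-E)$, and note that $\arctan x=\int_{1/N}^\infty\re(\lambda-E-\ii\eta)^{-1}\dd\eta$. Integrate in $\lambda$ against the eigenvalue counting measure and against $N\rho$. With $e(\eta)=|\avg G-q_0|(E+\ii\eta)$, the difference in the corollary is at most a constant times
\[
N\int_{1/N}^\infty e(\eta)\,\dd\eta+e(1/N)+\im q_0(E+\ii/N).
\]
The last term is $O(\sqrt L)$, by the bounds on $\Lambda$ above and $d_\phi\gtrsim1$.

On $[N^{-1},N^3]$, the estimate \eqref{aver}, a net and Lipschitz continuity give $e(\eta)\lesssim L^{80}/(N\eta)$. For larger $\eta$ we use $a_{00}\lesssim1$. It implies $\|H\|\le N$ with probability at least $1-\ee^{-cN}$, and $|q_0+1/z|\lesssim\eta^{-3}$. Then $e(\eta)\lesssim N/\eta^2$. The total is $O(L^{81})$.
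\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
We use the trace exponential method, cf.\ \cite{Tropp}. Let $\mathcal Z_s=\sum_k\int_0^s\Xi_k\,\dd b_k$, with Hermitian $n\times n$ integrands satisfying $\sum_k\Xi_k^2\le g$. For Hermitian $R$ and $\Xi$, the second derivative of $\varepsilon\mapsto\Tr\ee^{R+\varepsilon\Xi}$ at $0$ is at most $\Tr\ee^R\Xi^2$. By It\^o's formula, $\exp(-\frac{\vartheta^2}2\int_0^sg)\Tr\ee^{\vartheta\mathcal Z_s}$ is a positive supermartingale for every real $\vartheta$. The maximal inequality, optimized in $\vartheta$, gives
\[
\mathbb P\Big(\sup_{s\le t}\|\mathcal Z_s\|>\Big(2\ell\int_0^tg\Big)^{1/2}\Big)\le2n\ee^{-\ell}.
\]
The first claim is the case $n=1$, applied to real and imaginary parts, together with \eqref{V}.

For the second claim let $\Xi_k=(\Tr\Omega_{ij}PA_kQ)_{i,j}$, so that $v^*\Xi_kv=\Tr(\Omega[v]PA_kQ)$. For a unit vector $v$ put $\Omega_{iv}=\sum_j\Omega_{ij}v_j$. Since $\|\Omega\|\le1$, we have $\sum_i\Omega_{iv}^*\Omega_{iv}\le1$. By \eqref{V},
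\[
\sum_k|\Xi_kv|^2\le\frac1N\sum_i\|Q\,\Omega_{iv}P\|_2^2\le\frac1N\|Q\|^2\|P\|_2^2 .
\]
The adjoint $\Xi_k^*$ has the same form, with $(\Omega^*,Q^*,P^*)$ in place of $(\Omega,P,Q)$. Hence $\sum_k(\Xi_k^*\Xi_k+\Xi_k\Xi_k^*)\le g$. The inequality above now applies to the integrands $\re\Xi_k$ and $\im\Xi_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Take a singular value decomposition $G=\sum_as_ae_af_a^*$, and put
\[
\beta_{ab,cd}=\sum_k(f_a^*A_ke_b)(f_c^*A_ke_d).
\]
Define $\beta'$ in the same way from the matrices $A'_l$. The sum to be bounded equals $\sum s_as_bs_cs_d\,\beta_{ab,cd}\,\beta'_{bc,da}$.

By \eqref{V}, the matrix $(f_a^*A_ke_b)_{ab,k}$ has norm at most $N^{-1/2}$. So $\|\beta\|\le1/N$, and every row and column of $\beta$ has Euclidean norm at most $1/N$. Therefore
\[
\sum s_as_bs_cs_d\,|\beta_{ab,cd}|^2\le\frac12\sum(s_a^2s_b^2+s_c^2s_d^2)\,|\beta_{ab,cd}|^2\le N^{-2}\|G\|_2^4 .
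\]
The same bound holds for $\beta'$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $m_{\rm G}$ and $m_{\rm sc}$ be the Stieltjes transforms of the standard Gaussian law and the semicircle law. Fix $w$ with $\im w>0$ and $m_{\rm G}(w)\ne m_{\rm sc}(w)$. In both examples $b=0$, and the error terms are understood in probability.

(i) Take $a_{xy}=\delta_{xy}/N$. Then $\widehat H$ is diagonal, with independent entries of variance $1/N$. At $z=w/\sqrt N$ we have $\avg G=\sqrt N(m_{\rm G}(w)+o(1))$, while $q_0=\sqrt N\,m_{\rm sc}(w)$. So $N\eta\,|\avg G-q_0|$ is of order $N$.

(ii) Choose $I\subset\Sd$ of size $n=\lceil N^{1/(4p)}\rceil$. Put $\ta_{\phi\theta}=1$ if exactly one of $\phi,\theta$ lies in $I$, put $\ta_{\phi\phi}=n^2$ for $\phi\in I$, and let $\ta$ vanish elsewhere. Then $N^{-2}\sum\ta^{\,p}\to0$. With $\sigma=n/\sqrt N$,
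\[
\widehat H=\begin{pmatrix}\sigma\Gamma&X\\X^*&0\end{pmatrix}.
\]
Here $\Gamma$ is diagonal with independent standard Gaussian entries, and $X$ is an $n\times(N-n)$ matrix with independent entries of variance $1/N$. The standard singular value bounds for Gaussian matrices give $\|XX^*-1\|=O(\sqrt{n/N})=o(\sigma)$.

Let $z=1+\sigma w/2$, so that $z-1/z=\sigma w+O(\sigma^2)$. The upper left block of $\widehat G$ is
\[
G_I=(\sigma\Gamma-z+XX^*/z)^{-1}=\sigma^{-1}\big((\Gamma-w)^{-1}+o(1)\big).
\]
By the Schur complement formula,
\[
\Tr G=-\frac{N-n}z+\Tr G_I\Big(1+\frac{XX^*}{z^2}\Big)=-\frac{N-n}z+\frac{2n}\sigma\big(m_{\rm G}(w)+o(1)\big).
\]
The solution of \eqref{qve} takes one value $m_1$ on $I$ and another value $m_2$ off $I$. They satisfy
\[
-\frac1{m_2}=z+\frac nNm_1,\qquad-\frac1{m_1}=z+\frac{N-n}Nm_2+\sigma^2m_1 .
\]
Since $|m_1|\le1/\eta\lesssim1/\sigma$, we have $\frac nNm_1=o(\sigma)$. The first equation gives $m_2=-1/z+\frac nNm_1(1+o(1))$, and the second then gives $\sigma m_1\to m_{\rm sc}(w)$. Thus
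\[
Nq_0=-\frac{N-n}z+\frac{2n}\sigma\big(m_{\rm sc}(w)+o(1)\big).
\]
Consequently $N\eta\,|\avg G-q_0|$ is of order $n$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AEK} O.~Ajanki, L.~Erd\H os, T.~Kr\"uger, Local spectral statistics of Gaussian matrices with correlated entries, J. Stat. Phys. 163 (2016); arXiv:1510.01147.
\bibitem{AEK2} O.~Ajanki, L.~Erd\H os, T.~Kr\"uger, Universality for general Wigner-type matrices, Probab. Theory Related Fields 169 (2017).
\bibitem{AEK3} O.~Ajanki, L.~Erd\H os, T.~Kr\"uger, Stability of the matrix Dyson equation and random matrices with correlations, Probab. Theory Related Fields 173 (2019).
\bibitem{Gram} J.~Alt, L.~Erd\H os, T.~Kr\"uger, Local law for random Gram matrices, Electron. J. Probab. 22 (2017).
\bibitem{AEKS} J.~Alt, L.~Erd\H os, T.~Kr\"uger, D.~Schr\"oder, Correlated random matrices: band rigidity and edge universality, Ann. Probab. 48 (2020).
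\bibitem{BBvH} A.~Bandeira, M.~Boedihardjo, R.~van Handel, Matrix concentration inequalities and free probability, Invent. Math. 234 (2023).
\bibitem{BLZ} P.~Bourgade, P.~Lopatto, O.~Zeitouni, Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices, Geom. Funct. Anal. 35 (2025).
\bibitem{CHS} A.~Chakrabarty, R.~S.~Hazra, D.~Sarkar, From random matrices to long range dependence, arXiv:1401.0780.
\bibitem{Che} Z.~Che, Universality of random matrices with correlated entries, Electron. J. Probab. 22 (2017).
\bibitem{CEX} G.~Cipolloni, L.~Erd\H os, Y.~Xu, Universality of extremal eigenvalues of large random matrices, arXiv:2312.08325.
\bibitem{CKMYZ} B.~Collins, Y.~Kitagawa, A.~Miyagawa, W.~Yuan, P.~Zhong, Brown measures and spectral convergence for arbitrary GUE polynomials, arXiv:2611.12785.
\bibitem{EHR} L.~Erd\H os, J.~Henheik, V.~Riabov, Cusp universality for correlated random matrices, arXiv:2410.06813.
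\bibitem{EKN} L.~Erd\H os, T.~Kr\"uger, Y.~Nemish, Local laws for polynomials of Wigner matrices, J. Funct. Anal. 278 (2020).
\bibitem{EKS} L.~Erd\H os, T.~Kr\"uger, D.~Schr\"oder, Random matrices with slow correlation decay, Forum Math. Sigma 7 (2019).
\bibitem{EL} L.~Erd\H os, J.~Lee, Mesoscopic eigenvalue statistics for correlated random matrices, arXiv:2607.05848.
\bibitem{HRS} J.~W.~Helton, R.~Rashidi Far, R.~Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, Int. Math. Res. Not. (2007).
\bibitem{HL} J.~Huang, B.~Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials, Probab. Theory Related Fields 175 (2019).
\bibitem{KP} A.~Khorunzhy, L.~Pastur, On the eigenvalue distribution of the deformed Wigner ensemble of random matrices, Adv. Soviet Math. 19 (1994).
\bibitem{LT} M.~Ledoux, M.~Talagrand, Probability in Banach Spaces, Springer, 1991, Chapter 3.
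\bibitem{PP} C.~Peligrad, M.~Peligrad, The limiting spectral distribution in terms of spectral density, arXiv:1601.04362.
\bibitem{vSW} P.~von Soosten, S.~Warzel, Random characteristics for Wigner matrices, Electron. Commun. Probab. 24 (2019).
\bibitem{Tropp} J.~Tropp, Freedman's inequality for matrix martingales, Electron. Commun. Probab. 16 (2011).
\end{thebibliography}

\end{document}
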